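\documentclass[preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\h{\mathsf{H}}
\DeclareMathOperator\sfO{\mathsf{O}}
\DeclareMathOperator\sfF{\mathsf{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{frontmatter}

\title{Elementary Proofs of the Bounds for Partial Spreads of $\h(2d-1,q^2)$
and Partial Ovoids of the Ree-Tits Octagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ihringer, Sin and Xiang, replacing their
use of modular representation theory and association schemes by explicit matrix
factorizations.

The first theorem bounds partial spreads of $\h(2d-1,q^2)$, $q=p^t$. We show that
a partial spread has at most $\nu^t+1$ elements, where $\nu$ is the central
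coefficient of $(1+z+\dots+z^{p-1})^{2d}$. This is their bound
$\left(\frac{2p^3+p}{3}\right)^t+1$ when $d=2$, and it is smaller than their bound
when $d>2$.

The second theorem is the bound $26^t+1$ for partial ovoids of the Ree-Tits
octagon $\sfO(2^t)$. We read it off from a corner entry of a $26\times 26$ matrix.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Partial spreads of polar spaces and partial ovoids of generalized polygons are
sets of pairwise opposite objects. Ihringer, Sin and Xiang \cite{ISX} bounded two
families of such sets by means of the $p$-ranks of oppositeness matrices. The aim
of this note is to prove both of their theorems with linear algebra and the
definitions of the two geometries.

The first theorem concerns the \emph{Hermitian polar space} $\h(2d-1,q^2)$. Its
\emph{generators} are the $d$-dimensional subspaces of $\bbF_{q^2}^{2d}$ that are
totally isotropic for a fixed non-degenerate Hermitian form. A
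\emph{partial spread} is a set of generators any two of which meet in $0$. For a
prime $p$, put
\begin{align*}
  S=\Bigl\{a\in\{0,\dots,p-1\}^{2d} : a_1+\dots+a_{2d}=d(p-1)\Bigr\},
  \qquad \nu(d,p)=|S|.
\end{align*}
Thus $\nu(d,p)$ is the central coefficient of $(1+z+\dots+z^{p-1})^{2d}$.

\begin{theorem}\label{thm_hermitian}
  Let $q=p^t$, where $p$ is prime and $t\geq 1$. Every partial spread $Y$ of
  $\h(2d-1,q^2)$ satisfies $|Y|\leq \nu(d,p)^t+1$. Moreover:
  \begin{enumerate}[(a)]
    \item $|Y|\leq\left(\frac{2p^3+p}{3}\right)^t+1$ for $d=2$;
    \item $|Y|\leq 19^t$ for $d=2$ and $p=3$;
    \item $|Y|<\left(p^{2d-1}-p\frac{p^{2d-2}-1}{p+1}\right)^t+1$ for $d>2$.
  \end{enumerate}
\end{theorem}

Parts (a)--(c), with $d$ even and with $\leq$ in (c), form Theorem 1.1 of
\cite{ISX}. The bounds known before that paper have order $q^{2d-1}$ for even $d$
\cite{DeBeule2008,Ihringer2014}. Our proof ignores the parity of $d$, but for odd
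$d$ one has Vanhove's sharp bound $q^d+1$ \cite{Vanhove2009}.

The second theorem concerns the \emph{Ree-Tits octagon} $\sfO(q)$, where $q=2^t$
and $t$ is odd. This generalized octagon has $q+1$ points on a line and $q^2+1$
lines through a point; its construction is recalled in Section~\ref{sec:models}.
Two points are \emph{opposite} if their distance in the incidence graph is $8$,
and a \emph{partial ovoid} is a set of pairwise opposite points.

\begin{theorem}\label{thm_reetits}
  For odd $t$, every partial ovoid of $\sfO(2^t)$ has at most $26^t+1$ points.
\end{theorem}

This is Theorem 1.2 of \cite{ISX}. It rules out ovoids, which would have $64^t+1$
points. The case $t=1$ is due to Coolsaet and Van Maldeghem \cite{Coolsaet2000},
who used a projective embedding of $\sfO(2)$.

The proofs in \cite{ISX} rest on Sin's theorem that the image of an oppositeness
map is a simple module \cite{Sin2012}, on Steinberg's tensor product theorem, on
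the dimensions of certain simple modules \cite{Arslan2011,Veldkamp1970}, and, for
$d>2$, on the eigenvalues of the dual polar graph. We use none of these. Our tool
is the following lemma, whose idea goes back to Blokhuis and Moorhouse
\cite{BM1995}.

\begin{lemma}\label{lem:rank}
  Let $q=p^t$, and let $(c_{ij})$ be an $m\times m$ matrix over $\bbF_q$ in which
  $c_{ij}=0$ if and only if $i=j$. If the matrix $(c_{ij}^{\,p-1})$ has rank at
  most $r$, then
  \begin{align*}
    m\leq
    \begin{cases}
      r^t+1, & \text{ if } p \text{ divides } r,\\
      r^t, & \text{ otherwise.}
    \end{cases}
  \end{align*}
\end{lemma}
\begin{proof}
  Write $c_{ij}^{\,p-1}=\sum_{l=1}^r u_{il}v_{lj}$. Since
  $q-1=(p-1)(1+p+\dots+p^{t-1})$,
  \begin{align*}
    c_{ij}^{\,q-1}=\prod_{k=0}^{t-1}\ \sum_{l=1}^r u_{il}^{p^k}v_{lj}^{p^k}.
  \end{align*}
  The left side is the $(i,j)$-entry of $J-I$, where $J$ is the all-ones matrix.
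  The right side expands into $r^t$ terms, each a function of $i$ times a function
  of $j$. So $J-I$ has rank at most $r^t$. A vector in the kernel of $J-I$ is
  constant, so the rank of $J-I$ is $m-1$ if $p$ divides $m-1$, and $m$ otherwise.
  Hence $m\leq r^t+1$, and equality forces $p$ to divide $r^t$.
\end{proof}

It remains to choose the $c_{ij}$. For a partial spread they are determinants, and
for a partial ovoid they are corner entries of matrices in the Ree group.

Several of the ingredients are known. The passage from partial spreads to Hermitian
matrices is in \cite[Lemma 1]{Gow2014}, and Lemma~\ref{lem:det} is a form of
Glynn's formula for $\det^{p-1}$ \cite{Glynn1998,Glynn2010}. The number $\nu(d,p)$
occurs in Sin's representation-theoretic computation of the $p$-rank for
intersecting subspaces of a projective space \cite{Sin2004}. The $26$-dimensional
module used below is the one that appears in \cite{ISX}, and Coolsaet
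\cite{Coolsaet2005} has described the embedding of the octagon in it. We prove
what we need of each of these.

\section{Two Matrix Descriptions}\label{sec:models}

We begin with a partial spread $Y=\{U_0,\dots,U_{m-1}\}$ of $\h(2d-1,q^2)$. Write
$\bar\lambda=\lambda^q$. Extend a basis of $U_0$ to a hyperbolic basis, and then
multiply the basis vectors of $U_0$ by a scalar $\theta\neq0$ with
$\bar\theta=-\theta$. This gives coordinates $(x,y)$, with
$x,y\in\bbF_{q^2}^{d}$, in which $U_0$ is the row space of $M_0=(0\mid I)$ and the
form is a scalar multiple of $x\,\overline{y'}^{\,T}-y\,\overline{x'}^{\,T}$. For
$i\geq1$ the generator $U_i$ is a complement of $U_0$, so it is the row space of a
matrix $M_i=(I\mid A_i)$. Total isotropy says that $\overline{A_i}^{\,T}=A_i$. Put
\begin{equation}\label{eq:c}
  c_{ij}=\det\begin{pmatrix}M_i\\ M_j\end{pmatrix}.
\end{equation}
Then $c_{ij}=0$ exactly when $U_i\cap U_j\neq0$, that is, when $i=j$. Also
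$c_{ij}\in\bbF_q$. Indeed, $c_{i0}$ and $c_{0i}$ are $\pm1$ for $i\geq1$, while for
$i,j\geq1$ the entry $c_{ij}=\det(A_j-A_i)$ is the determinant of a Hermitian
matrix.

Next let $q=2^t$ with $t$ odd. We recall the construction of $\sfO(q)$; see
\cite[Chs.~4, 6, 7 and 13]{Carter1972} for the groups and
\cite{Tits1983,vanMaldeghem1998} for the octagon. The root system of type $\sfF_4$
has long roots $\pm\eps_i\pm\eps_j$ ($i\neq j$) and $24$ short roots $\pm\eps_i$,
$\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$, where $\eps_1,\dots,\eps_4$ are
orthonormal. We order vectors lexicographically. The simple roots are then
\begin{align*}
  \alpha_1=\eps_2-\eps_3,\quad \alpha_2=\eps_3-\eps_4,\quad \alpha_3=\eps_4,\quad
  \alpha_4=\tfrac12(\eps_1-\eps_2-\eps_3-\eps_4),
\end{align*}
and the corresponding reflections $s_1,\dots,s_4$ generate the Weyl group $W$.

The Chevalley algebra over $\bbF_q$ has a basis consisting of the simple coroots
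$h_1,\dots,h_4$ and one vector $e_\alpha$ for each root $\alpha$. We write
$h_\alpha$ for the coroot of $\alpha$. The group $G=\sfF_4(q)$ is generated by the
linear maps $x_\alpha(\lambda)$, $\lambda\in\bbF_q$, which fix $e_\alpha$ and satisfy
\begin{equation}\label{eq:chevalley}
\begin{aligned}
  x_\alpha(\lambda)\,e_{-\alpha}&=e_{-\alpha}+\lambda h_\alpha-\lambda^2e_\alpha,\\
  x_\alpha(\lambda)\,h_\beta&=h_\beta-\tfrac{2(\alpha,\beta)}{(\beta,\beta)}\lambda e_\alpha,\\
  x_\alpha(\lambda)\,e_\beta&=e_\beta+\sum_{i\geq1}\pm\tbinom{k+i}{i}\lambda^i
     e_{\beta+i\alpha}\qquad(\beta\neq\pm\alpha).
\end{aligned}
\end{equation}
Here the sum is over those $i$ for which $\beta+i\alpha$ is a root, and $k$ is the
largest integer for which $\beta-k\alpha$ is a root. The Borel subgroup $B$ is
generated by the $x_\alpha(\lambda)$ with $\alpha>0$ and a group $H$ of diagonal
maps. The monomial subgroup $N$ has $N/H=W$, and an element $n_w\in N$ lying over
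$w$ sends $e_\beta$ to a nonzero multiple of $e_{w\beta}$.

The Ree group $G^1\leq G$ has the $BN$-pair $B^1=B\cap G^1$, $N^1=N\cap G^1$. Its
Weyl group is the dihedral subgroup of $W$ generated by $\sigma=s_1s_4$ and
$\tau=(s_2s_3)^2$, with longest element $-1$. The octagon $\sfO(q)$ is the building
of this $BN$-pair. So its flags are the cosets $gB^1$, and the Weyl distance from
$gB^1$ to $g'B^1$ is the element $w$ with $g^{-1}g'\in B^1n_wB^1$. Opposite flags
have Weyl distance $-1$, and two of the $q^2+1$ flags through a point have Weyl
distance $\tau$.

Given a flag through each of two opposite points, we can make the flags opposite by
changing, if necessary, the line of the second one. Their Weyl distance is
therefore $-1$ or $-\tau$. As $\alpha_2$ and $\alpha_3$ are orthogonal to $\eps_1$,
the element $\tau$ fixes $\eps_1$. Hence, for flags $gB^1$ and $g'B^1$ through
opposite points,
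\begin{equation}\label{eq:opposite}
  g^{-1}g'\in Bn_wB\quad\text{for some } w\in W \text{ with } w\eps_1=-\eps_1.
\end{equation}

\section{Ranks of the Matrices}

\subsection{Proof of Theorem~\ref{thm_hermitian}}

We work in the ring $R=\bbF_{q^2}[x_1,\dots,x_{2d}]/(x_1^p,\dots,x_{2d}^p)$, which
has the monomials $x^a$, $a\in\{0,\dots,p-1\}^{2d}$, as a basis. For a matrix
$M=(m_{kl})$ with $2d$ columns, define
\begin{align*}
  \phi(M)=\prod_k\,(m_{k1}x_1+\dots+m_{k,2d}\,x_{2d})^{p-1}\in R.
\end{align*}

\begin{lemma}\label{lem:det}
  If $M$ is square, then $\phi(M)=\det(M)^{p-1}(x_1\cdots x_{2d})^{p-1}$.
\end{lemma}
\begin{proof}
  Every linear form $\ell$ satisfies $\ell^p=0$ in $R$, and therefore
  \begin{align*}
    (\ell'+\lambda\ell)^{p-1}\ell^{p-1}=(\ell')^{p-1}\ell^{p-1}.
  \end{align*}
  So neither side of the asserted identity changes when a multiple of one row of
  $M$ is added to another row. Such operations turn $M$ into a diagonal matrix or a
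  matrix with a zero row, and for these the identity is clear.
\end{proof}

Let $M_i$ and $c_{ij}$ be as in \eqref{eq:c}. The element $\phi(M_i)$ is homogeneous
of degree $d(p-1)$, so $\phi(M_i)=\sum_{a\in S}u_{ia}x^a$ for some scalars $u_{ia}$.
By Lemma~\ref{lem:det},
$\phi(M_i)\phi(M_j)=c_{ij}^{\,p-1}(x_1\cdots x_{2d})^{p-1}$. Comparing coefficients
gives
\begin{align*}
  c_{ij}^{\,p-1}=\sum_{a\in S}u_{ia}u_{ja^*},\qquad
  \text{where } a^*=(p-1-a_1,\dots,p-1-a_{2d}).
\end{align*}
Hence $(c_{ij}^{\,p-1})$ has rank at most $\nu(d,p)$ over $\bbF_{q^2}$, and so over
$\bbF_q$. Lemma~\ref{lem:rank} yields $|Y|\leq\nu(d,p)^t+1$.

For (a), the coefficients of $(1+z+\dots+z^{p-1})^2$ are $1,2,\dots,p,\dots,2,1$, so
\begin{align*}
  \nu(2,p)=1^2+2^2+\dots+p^2+\dots+2^2+1^2=\frac{2p^3+p}{3}.
\end{align*}
For (b), note that $\nu(2,3)=19$ is prime to $3$, so the second case of
Lemma~\ref{lem:rank} applies.

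For (c), consider the Laurent polynomial $P(z)=z^{-d(p-1)}(1+z+\dots+z^{p-1})^{2d}$.
Its coefficients are nonnegative and its constant term is $\nu(d,p)$. We have
$P(1)=p^{2d}$. If $\zeta\neq1$ is a complex $(p+1)$-th root of unity, then
$1+\zeta+\dots+\zeta^{p-1}=-\zeta^{-1}$, so $P(\zeta)=\zeta^{-d(p+1)}=1$. Averaging
over all $(p+1)$-th roots of unity shows that the coefficients of $P$ at exponents
divisible by $p+1$ add up to
\begin{align*}
  \frac{p^{2d}+p}{p+1}=p^{2d-1}-p\,\frac{p^{2d-2}-1}{p+1}.
\end{align*}
For $d>2$ we have $p+1\leq d(p-1)$, so the coefficient of $z^{p+1}$ is positive, and
this sum is strictly larger than $\nu(d,p)$.
\qed

\subsection{Proof of Theorem~\ref{thm_reetits}}

Let $V$ be the $26$-dimensional subspace of the Chevalley algebra spanned by $h_3$,
$h_4$ and the $e_\beta$ with $\beta$ short. The next lemma is well known, and we
include the verification.

\begin{lemma}\label{lem:V}
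  The subspace $V$ is invariant under $G$.
\end{lemma}
\begin{proof}
  We go through the three lines of \eqref{eq:chevalley}, in characteristic $2$. If
  $\alpha=\sum n_i\alpha_i$ is short, then
  $h_\alpha=2n_1h_1+2n_2h_2+n_3h_3+n_4h_4\in V$. If $\alpha$ is long and $\beta$ is
  short, then $2(\alpha,\beta)/(\beta,\beta)$ is even. Finally, suppose that $\beta$
  is short and that $\beta+i\alpha$ is a long root, with $i\geq1$ and
  $\beta\neq\pm\alpha$. Then
  \begin{align*}
    2=1+2i(\alpha,\beta)+i^2(\alpha,\alpha).
  \end{align*}
  The right side is odd if $\alpha$ is long, and also if $\alpha$ is short and
  $2(\alpha,\beta)=\pm1$. So $\alpha$ is short, $(\alpha,\beta)=0$ and $i=1$. In this
  case $k=1$, and the coefficient of $e_{\beta+\alpha}$ is $\pm2\lambda=0$.
\end{proof}

Give $e_\beta$ the weight $\beta$, give $h_3$ and $h_4$ the weight $0$, and list this
basis of $V$ in order of decreasing weight. The first vector is $e_{\eps_1}$ and the
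last is $e_{-\eps_1}$. Elements of $G$ now act as $26\times26$ matrices over
$\bbF_q$, and by \eqref{eq:chevalley} the elements of $B$ are upper triangular.

Let $F(g)$ be the bottom left entry of the matrix of $g$, that is, the coefficient
of $e_{-\eps_1}$ in $ge_{\eps_1}$. Multiplying $g$ on either side by an element of
$B$ multiplies $F(g)$ by a nonzero scalar. Furthermore $F(1)=0$, and $F(n_w)\neq0$
whenever $w\eps_1=-\eps_1$.

Given a partial ovoid with $m$ points, choose a flag $g_iB^1$ through the $i$-th
point and put $c_{ij}=F(g_i^{-1}g_j)$. Then $c_{ii}=0$, and \eqref{eq:opposite} shows
that $c_{ij}\neq0$ for $i\neq j$. Since $c_{ij}$ is the product of the last row of
$g_i^{-1}$ and the first column of $g_j$, the matrix $(c_{ij})$ has rank at most $26$.
Lemma~\ref{lem:rank} with $p=2$ gives $m\leq26^t+1$.
\qed

\section{Final Remarks}

The argument of \cite{ISX} also determines the exact $p$-ranks of the oppositeness
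matrices of $\h(3,q^2)$ and $\sfO(2^t)$. We have proved only upper bounds on ranks,
which is all that the two theorems require.

For $d>2$, Ihringer, Sin and Xiang expected that exact $p$-ranks would improve their
bound, and they reported the $p$-rank $\left((11p^5+5p^3+4p)/20\right)^t$ for
$\h(5,q^2)$. This number is $\nu(3,p)^t$. In the first even case, $d=4$,
Theorem~\ref{thm_hermitian} lowers their bound from $86^t+1$ to $70^t+1$ for $p=2$,
and from $1641^t+1$ to $1107^t+1$ for $p=3$.

\end{document}
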